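\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathcal{K}}
\newcommand\GG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\Lip{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Differentiability and Sobolev exponents of self-affine functions with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the solution of $f(t)=\sum_j a_jf(\beta t-d_j)$ when the scaled copies of $f$ overlap and the coefficients are complex, so that the copies may cancel. For every transcendental $\beta>1$ and all algebraic $d_j$, we show that $f$ has Sobolev exponent $\frac12-\frac12\log_\beta\sum|a_j|^2$ on each interval meeting the attractor, provided the mask $m$ satisfies $\sup|m|^2\le\beta\sum|a_j|^2$. No Diophantine condition is imposed, and the lower bound needs only the absence of exact overlaps. For arbitrary masks we obtain an explicit upper bound, which also bounds the pointwise H\"older exponent at a generic point. As applications, the theorem of Solomyak and Shmerkin on square integrable densities is extended to signed low-pass masks, and the Peres--Schlag estimate for the smoothness of Bernoulli convolutions is shown to be sharp on every interval.
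\end{abstract}

\section{Introduction}

In 1995, B. Solomyak \cite{Sol} proved that the law of the random series $\sum\pm\lambda^n$ has a square integrable density for almost every $\lambda\in(1/2,1)$. Its distribution function is a sum of two overlapping copies of itself, and much later work has supported the principle that overlaps affect dimension only when they are exact. Hochman \cite{Hoc} and Shmerkin \cite{Shm} proved this under exponential separation, for Hausdorff and $L^q$ dimensions respectively. Varj\'u \cite{Var} treated all transcendental $\lambda$. In 2026 the exact overlaps conjecture for the Hausdorff dimension of self-similar measures on the line was proved by Kittle and Kogler \cite{KK} and in \cite{OAI}. All of these results concern positive measures.

Many classical self-affine functions, such as Okamoto's \cite{Oka}, are built with coefficients of both signs. Allaart \cite{Al1,Al2} determined the differentiability and the H\"older spectra of a large class of them; see also \cite{BKK}. In those papers the copies lie side by side and cannot cancel. Our aim is to find the regularity of a self-affine function when overlaps and signs are present together.

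Fix $\beta>1$, real numbers $d_1<\dots<d_N$ with $N\ge2$, and nonzero complex numbers $a_1,\dots,a_N$ with sum $1$. We consider the equation
\begin{equation}\label{eq:f}
f(t)=\sum_{j=1}^N a_jf(\beta t-d_j),
\end{equation}
with $f=0$ near $-\infty$ and $f=1$ near $+\infty$. Let $\KK$ be the attractor of the maps $\phi_j(t):=(t+d_j)/\beta$. There is a unique distribution $f$ solving \eqref{eq:f} (cf.\ \cite{DL}). Its derivative $\mu:=f'$ is supported in $\KK$ and has Fourier transform
\begin{equation}\label{eq:product}
\hat\mu(\xi)=\prod_{k=1}^\infty m(\beta^{-k}\xi),\qquad\text{where}\quad m(\xi):=\sum_{j=1}^Na_je^{-2\pi id_j\xi}
\end{equation}
is the \emph{mask}. We say there are \emph{no exact overlaps} if distinct words $j_1\dots j_n$ give distinct maps $\phi_{j_1}\circ\dots\circ\phi_{j_n}$.

\begin{example}[Okamoto's functions]\label{ex:O}
Take translations $0,1,2$ and coefficients $a,1-2a,a$, where $1/2<a<1$. For $\beta=3$ we obtain Okamoto's function. For $\beta<3$ the inverted middle copy overlaps both of its neighbors.
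\end{example}

\begin{example}[Wavelet filters]\label{ex:D}
The masks of Daubechies \cite{Dau} have integer translations, $\sum|a_j|^2=1/2$, and $|m|<1$ outside $\ZZ$. Except for the first, they have negative coefficients. For $\beta=2$, $f'$ is the Daubechies scaling function.
\end{example}

\begin{example}[Bernoulli convolutions]\label{ex:B}
Take translations $0,1$ and $a_1=a_2=1/2$. Up to an affine change of variable, $\mu$ is the Bernoulli convolution $\nu_\lambda$ with $\lambda=1/\beta$.
\end{example}

For integer $\beta$ and $d_j$, the Sobolev exponent of $f$ is computed from a finite matrix \cite{Vil}. For other $\beta$ there are constructions of smooth solutions and obstructions to smoothness \cite{DFW,WX}, but we know of no formula for the exponent that allows both signs and overlaps at a transcendental $\beta$. Products like \eqref{eq:product} have been studied for integer and Pisot $\beta$ \cite{FL,Fan}, and with independent random phases \cite{BCM}.

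There are two difficulties. To prove smoothness, one cannot simply replace $a_j$ by $|a_j|$: in Example \ref{ex:D} this loses an exponential factor. To prove roughness, one must exclude cancellation among exponentially many overlapping copies. We deal with both in frequency space, where $|\hat\mu|^2$ is a product of nonnegative factors. The main tool, Proposition \ref{prop:main}, says roughly that if a random point $X$ is spread out at most scales, then long blocks of the sequence $\beta^kX \bmod 1$ become equidistributed, in the sense of entropy, after a slight blurring. The price of this approach is that the maps $\phi_j$ must share one contraction ratio. Also, we do not obtain the whole H\"older spectrum.

Several ideas are borrowed. The plan of Proposition \ref{prop:main} is a Fourier dual of Hochman's \cite{Hoc}, although no inverse theorem is used. Its second step was suggested by the ``two looks'' argument of Reeves and Pfister \cite{RP}. Its third step uses the fact that $k$ independent copies carry only about $\log k$ times the information of one, an idea taken from \cite{KK,OAI}. Passing from an extremal configuration to a stationary process is a method of Furstenberg; compare \cite{Aus}.

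\section{Main results}

Let $\omega=(\omega_1,\dots,\omega_r)$ be a basis of the additive group generated by $d_1,\dots,d_N$, and write $d_j=\mathbf n_j\cdot\omega$ with $\mathbf n_j\in\ZZ^r$. Then $m(\xi)=M(\xi\omega)$, where $M(y):=\sum_ja_je^{-2\pi i\mathbf n_j\cdot y}$ on $\TT^r=\RR^r/\ZZ^r$. We shall often assume that
\begin{equation}\label{T}
\text{the numbers $\beta^k\omega_i$ ($k\ge0$, $1\le i\le r$) are linearly independent over $\mathbb Q$.}\tag{T}
\end{equation}
This rules out exact overlaps. It holds whenever $\beta$ is transcendental and the $d_j$ are algebraic. Put
\[
\Gamma(q):=\Big(\beta\int_{\TT^r}|M|^q\Big)^{1/q},\qquad \Gamma(\infty):=\max|M|=\sup|m|,
\]
so that $\Gamma(2)^2=\beta\sum|a_j|^2$. For an open interval $I$, the \emph{Sobolev exponent} of $f$ on $I$ is
\[
s_f(I):=\sup\{s:\chi f\in H^s(\RR)\text{ for all }\chi\in C_c^\infty(I)\}.
\]

\begin{theorem}\label{thm:Sobolev}
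Let $I$ be an open interval that meets $\KK$.
\begin{enumerate}[(i)]
\item If there are no exact overlaps, then $s_f(I)\ge1-\log_\beta\max\{\Gamma(2),\Gamma(\infty)\}$.
\item If \eqref{T} holds, then $s_f(I)\le\bar s:=1-\log_\beta\min_{0<q\le2}\Gamma(q)$.
\item If \eqref{T} holds and $\sup|m|^2\le\beta\sum|a_j|^2$, then
\[
s_f(I)=\bar s=\frac12-\frac12\log_\beta\sum_{j=1}^N|a_j|^2.
\]
\end{enumerate}
\end{theorem}

The value in (iii) is the one obtained when the copies are disjoint. When $\Gamma(2)<\Gamma(\infty)$ the bounds in (i) and (ii) differ, and we do not determine the exponent. Part (ii) holds for every mask, and shows in particular that the support of $\mu$ is all of $\KK$.

Let $\alpha_f(t)$ be the pointwise H\"older exponent: the supremum of those $\alpha$ for which $|f(x)-P(x)|=O(|x-t|^\alpha)$ near $t$, for some polynomial $P$.

\begin{corollary}\label{cor:generic}
Assume \eqref{T} and that $f$ is continuous. Then $\alpha_f(t)\le\bar s$ on a residual subset of $\KK$. If $\bar s<1$, then $f$ is nondifferentiable at each point of this set.
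\end{corollary}

For Example \ref{ex:B}, part (i) of the next theorem is due to Solomyak \cite{Sol} for almost every $\beta$, and to Shmerkin \cite{Shm} as stated.

\begin{theorem}\label{thm:L2}
There is a set $E\subset(1,\infty)$ of Hausdorff dimension zero with the following property. Let $\beta\notin E$, let the $d_j$ be integers, and suppose $|m|<1$ outside $\ZZ$.
\begin{enumerate}[(i)]
\item If $\beta\sum|a_j|^2<1$, then $f$ is absolutely continuous and $f'\in L^2$.
\item If $\beta\sum|a_j|^2>1$, then $f'$ is not in $L^2$ on any open interval meeting $\KK$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Example \ref{ex:O} (continued).} Here $\sup|m|=4a-1$ and $\sum a_j^2=6a^2-4a+1$. For $a=2/3$ we get $s_f(I)=1/2$ for every transcendental $\beta>25/9$.

\medskip
\noindent\textbf{Example \ref{ex:D} (continued).} Every Daubechies mask generates a compactly supported refinable function in $L^2$ for every $\beta\in(1,2)\setminus E$, and for no transcendental $\beta>2$.

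\medskip
Behind these results is a theorem on products of periodic functions. Let $\omega\in\RR^r$ now be arbitrary, and let $w\not\equiv0$ be continuous and nonnegative on $\TT^r$. For a sequence $\theta=(\theta_k)$ of phases in $\TT^r$, put
\[
Z_n(\theta):=\int_0^1\prod_{k=0}^{n-1}w(\theta_k+\beta^kx\omega)\,dx.
\]
Let $\bar Z_n(\theta)$ be the mean value over $\RR$ of the same integrand, and set $\Lambda(w):=\limsup_n(\max_\theta\bar Z_n(\theta))^{1/n}$. Under \eqref{T}, Weyl's theorem gives $\Lambda(w)=\int w$.

\begin{theorem}\label{thm:pressure}
\begin{enumerate}[(i)]
\item For every $\beta>1$, $\omega$ and $w$,
\[
\lim_{n\to\infty}\big(\max_\theta Z_n(\theta)\big)^{1/n}=\max\{\Lambda(w),\ \beta^{-1}\max w\}.
\]
\item If \eqref{T} holds and $w=|M|^p$ with $p>0$, then
\[
\lim_{n\to\infty}\big(\min_\theta Z_n(\theta)\big)^{1/n}=\beta^{-1}\min_{0<t\le1}\Big(\beta\int w^t\Big)^{1/t}.
\]
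\end{enumerate}
\end{theorem}

The expression in (ii) is the one given by Derrida's random energy model \cite{Der}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:equi} proves the equidistribution result. The two parts of Theorem \ref{thm:pressure} are proved in Sections \ref{sec:max} and \ref{sec:min}. Section \ref{sec:proofs} deduces the statements about $f$, and Section \ref{sec:measures} applies them to Bernoulli convolutions.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega:=(\TT^r)^\ZZ$, with left shift $\sigma$, and let $v:=(\beta^k\omega)_{k\in\ZZ}$. Thus $\sigma(y+xv)=\sigma y+\beta xv$ for $y\in\Omega$ and $x\in\RR$. We write $y_{[a,b)}:=(y_k)_{a\le k<b}$ and $S_n\psi(y):=\sum_{0\le k<n}\psi(y_k)$. For smooth $\psi$ there is a constant $C=C(\psi,\beta,\omega)$ such that
\begin{equation}\label{eq:BD}
\sum_{0\le k<n}|\psi(y_k+xv_k)-\psi(y_k)|\le C\qquad\text{whenever }|x|\le6\beta^{-n}.
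\end{equation}

We write $H$ for Shannon entropy, $I(\cdot\,;\cdot)$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. Differential entropy on a torus, with respect to Haar probability measure, is denoted by $h$; thus $h\le0$. We recall that for densities $p,q$ and bounded $g$,
\begin{equation}\label{eq:DV}
\int pg\le D(p\|q)+\log\int qe^g.
\end{equation}
We also use McDiarmid's inequality \cite{McD}: if a function of $n$ independent variables changes by at most $c$ when one variable is changed, then it differs from its mean by at least $u$ with probability at most $2\exp(-2u^2/nc^2)$.

A \emph{kernel} is a smooth, positive, even probability density $\kappa$ on $\TT^r$. Given $\kappa$, let $\zeta=(\zeta_k)$ be i.i.d.\ with density $\kappa$, and let $G$ be standard normal; both are independent of everything else. Since $D(\kappa(\cdot-u)\|\kappa)\le C_\kappa|u|^2$, every finite random family $U=(U_k)$ independent of $\zeta$ satisfies
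\begin{equation}\label{eq:noise}
I\big(U;(U_k+\zeta_k)_k\big)\le C_\kappa\sum_k\EE|U_k|^2.
\end{equation}

Suppose that for infinitely many $n$ we are given $\theta^{(n)}\in\Omega$ and a random point $X_n\in[0,1]$. Suppose also that for each $j\ge0$ we have a finite-valued function $Q_{n,j}$ of $X_n$, whose value confines $X_n$ to an interval of length at most $\beta^{-j}$, and that
\begin{equation}\label{eq:diffuse}
\lim_{c\downarrow0}\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\EE\sup_x\PP\big(|X_n-x|\le c\beta^{-j}\mid Q_{n,j}\big)=0.
\end{equation}
Let $J_n$ be independent and uniform on $\{0,\dots,n-1\}$, and put $Y^{(n)}:=\sigma^{J_n}(\theta^{(n)}+X_nv)$. A limit in distribution $Y$ of a subsequence of $(Y^{(n)})$ will be called a \emph{diffuse limit}. It is a stationary process.

Finally, for $w=|M|^p$ put $P(t):=t^{-1}\log(\beta\int w^t)$ and $P_*:=\min_{0<t\le1}P(t)$. For a density $g$ on $\TT^r$ let $D(g):=\int g\log g$.

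\begin{lemma}\label{lem:dual}
For each $\delta>0$ there is a continuous density $g$ with $D(g)<\log\beta$ and $\log\beta-D(g)+\int g\log w\ge P_*-\delta$. If $D(w/\int w)\le\log\beta$, then $P_*=P(1)$.
\end{lemma}

\begin{proof}
Let $g_t:=w^t/\int w^t$. Then $D(g_t)$ is continuous, nondecreasing, and tends to $0$ as $t\downarrow0$. Direct computation gives $t^2P'(t)=D(g_t)-\log\beta$, which proves the second statement, and
\[
\log\beta-D(g_t)+\int g_t\log w=P(t)-(t^{-1}-1)\big(\log\beta-D(g_t)\big).
\]
The last term tends to $0$ as $t$ increases to $\sup\{t\le1:D(g_t)<\log\beta\}$.
\end{proof}

\section{Equidistribution of diffuse limits}\label{sec:equi}

Nothing is assumed about $\beta>1$ and $\omega$ in this section. Let $\mathbb X_\ell$ be the closure of $\{xv_{[0,\ell)}:x\in\RR\}$ in $(\TT^r)^\ell$. Under \eqref{T} it is the whole torus.

\begin{proposition}\label{prop:main}
Let $Y$ be a diffuse limit and $\kappa$ a kernel. Let $p_\ell$ be the density of $(Y+\zeta+Gv)_{[0,\ell)}$, and let $\bar p_\ell$ be its average over translations by $\mathbb X_\ell$. Then $D(p_\ell\|\bar p_\ell)=o(\ell)$.
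\end{proposition}

We first restate \eqref{eq:diffuse} as a property of $Y$.

\begin{lemma}\label{lem:guess}
For each $\eta>0$ there is $c\in(0,1)$ such that, for every integer $t\ge0$, every finite block $[a,b)$ and every Borel function $g$,
\[
\PP\big(|G-g((Y+\zeta+\beta^tGv)_{[a,b)})|\le c\big)\le\eta.
\]
\end{lemma}

\begin{proof}
Since $\kappa$ is smooth, $(Y^{(n)}+\zeta)_{[a,b)}$ converges to $(Y+\zeta)_{[a,b)}$ in total variation. So we may work with $Y^{(n)}$ for large $n$. Condition on $\zeta$ and $J_n$, and put $j:=J_n-t$; the event $j<0$ is negligible. The observation is then a function of $X_n+\beta^{-j}G$. Knowing this sum, guessing $G$ to within $c$ amounts to guessing $X_n$ to within $c\beta^{-j}$.

Condition also on $Q_{n,j}$, so that $X_n\in[x_0,x_0+\beta^{-j}]$. Given $X_n$, the density of $\beta^j(X_n-x_0)+G$ is at most $\sup_{0\le u\le1}(2\pi)^{-1/2}e^{-(z-u)^2/2}$, a function of $z$ with integral less than $2$. Hence a guess succeeds with probability at most $2\sup_x\PP(|X_n-x|\le c\beta^{-j}\mid Q_{n,j})$. Now use \eqref{eq:diffuse}.
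\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $(W_\rho)_{\rho\ge0}$ be an independent Brownian motion evaluated at time $\rho^2$, so that $W_\rho$ has the law of $\rho G$. Put
\[
A(\rho):=(Y+\zeta+W_\rho v)_{[0,\ell)},\qquad B(\rho):=(Y+\zeta+W_\rho v)_{[-n,0)},
\]
and $A:=A(0)$, $B:=B(0)$; the integer $n$ will be chosen below. Let $q_\rho$ be the density of $A(\rho)$, which is smooth and positive, and let $\partial$ denote differentiation in the direction $v$. Gaussian integration by parts gives
\[
S_\rho:=\EE[W_\rho/\rho\mid A(\rho)]=-\rho\,\frac{\partial q_\rho}{q_\rho}(A(\rho)).
\]
Put $F(\rho):=\EE S_\rho^2\in[0,1]$. The heat equation $dq_\rho/d\rho=\rho\,\partial^2q_\rho$ gives de Bruijn's identity $\rho\frac{d}{d\rho}h(A(\rho))=F(\rho)$. The Fourier series of $q_\rho$ shows that $q_\rho\to\bar p_\ell$ uniformly as $\rho\to\infty$. Since $\log\bar p_\ell$ is $\mathbb X_\ell$-invariant,
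\begin{equation}\label{eq:Bruijn}
D(p_\ell\|\bar p_\ell)=h(\bar p_\ell)-h(p_\ell)=\int_1^\infty F(\rho)\,\frac{d\rho}\rho.
\end{equation}
We shall show that $F$ is large at few scales, and that its small values contribute little.

\medskip
\emph{Step 1: Two slowly growing functions.} Let
\[
\Phi(\rho):=h(A(\rho)\mid B(\rho)),\qquad\Psi(\rho):=h(A\mid B(\rho)).
\]
If $\rho_0<\rho$ and $U:=W_\rho-W_{\rho_0}$, then
\begin{equation}\label{eq:increments}
\begin{split}
\Phi(\rho)-\Phi(\rho_0)&=I(A(\rho);U\mid B(\rho)),\\
\Psi(\rho)-\Psi(\rho_0)&=I(A;U\mid B(\rho)).
\end{split}
\end{equation}
So both functions are nondecreasing. Write $h_\ell:=h(A)$ and $\tilde h_\ell:=h(A(1))$; both lie in $[\ell h(\zeta_0),0]$. By stationarity, $h_\ell/\ell$ has a limit $h_\infty$, and $h(A\mid B)\ge\ell h_\infty$. Hence
\[
I(A;B)=h_\ell+h_n-h_{\ell+n}\le h_\ell-\ell h_\infty=o(\ell),
\]
uniformly in $n$. This bounds the total increase of $\Psi$, since $h(A\mid B)\le\Psi\le h(A)$.

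By \eqref{eq:noise}, $I(W_1;B(1))\le C_0:=C_\kappa\sum_{k<0}|v_k|^2$. Therefore $I(A(1);B(1))\le I(A,W_1;B(1))\le I(A;B)+C_0$. Stationarity gives $\Phi(\beta^n)=\tilde h_{n+\ell}-\tilde h_n$, so
\[
0\le\Phi(\beta^n)-\Phi(1)\le\tilde h_{n+\ell}-\tilde h_n-\tilde h_\ell+I(A;B)+C_0.
\]
In particular $\tilde h_\ell-h_\ell-C_0$ is superadditive, so $\tilde h_\ell/\ell$ has a limit $\tilde h_\infty$. For each $\ell$ there are then arbitrarily large $n$ with $\tilde h_{n+\ell}-\tilde h_n\le\ell\tilde h_\infty+1$. Uniformly over such $n$,
\begin{equation}\label{eq:slow}
(\Phi+\Psi)(\beta^n)-(\Phi+\Psi)(1)=o(\ell).
\end{equation}

\emph{Step 2: For each $\tau>0$, the set $\{\rho\ge1:F(\rho)>\tau\}$ has measure $o(\ell)$ with respect to $d\rho/\rho$.} Fix $\eta>0$, and take $c$ from Lemma \ref{lem:guess}. Choose an integer $a\ge1$ with $\beta^{-a}\le c\eta$, and then $\eps>0$ with $4\beta^a\sqrt{2\eps}\le c\eta$. For an integer $t\in[a,n]$ put
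\[
\rho_0:=\beta^{t-a},\qquad\rho:=\beta^t,\qquad R:=\beta^{t+a}.
\]
By \eqref{eq:slow}, both quantities in \eqref{eq:increments} are at most $\eps$ for all but $o(\ell)$ values of $t$. Fix such a $t$.

Write $b:=B(\rho)$, and let $P_b$ and $P_b'$ be the conditional laws of $A$ and $A(\rho)$ given $b$. By Pinsker's inequality, conditioning also on $U$ changes each of these laws by at most $\sqrt{2\eps}$ in mean total variation norm. Let $T_u$ be translation by $uv$, and let $\GG$ be convolution with the law of $RGv$. For any probability measure $P$ we have $\|T_u\GG P-\GG P\|\le|u|/R$. Since $A(\rho)=A+Uv+W_{\rho_0}v$, it follows that $\EE\|T_U\GG P_b-\GG P'_b\|\le2\sqrt{2\eps}+\rho_0/R$, and hence
\[
\EE\|T_{W_\rho}\GG P_b-\GG P'_b\|\le2\sqrt{2\eps}+2\rho_0/R.
\]
Let $W'$ be a conditionally independent copy of $W_\rho$ given $b$, and put $u:=W_\rho-W'$. If $g_b$ is the density of $\GG P_b$, the triangle inequality gives
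\[
\EE\|T_ug_b-g_b\|_1\le4\sqrt{2\eps}+4\rho_0/R.
\]
As $W'$ is a randomized guess based on $b$, Lemma \ref{lem:guess} gives $\PP(|u|\le c\rho)\le\eta$. Also $\EE|u|\le2\rho$. Differentiating the Gaussian shows that $\|\partial g_b\|_1\le R^{-1}$ and $\|\partial^2g_b\|_1\le R^{-2}$. So by Taylor's formula,
\[
R\|\partial g_b\|_1\le\min\Big\{1,\ \frac R{|u|}\|T_ug_b-g_b\|_1+\frac{|u|}{2R}\Big\}.
\]
Since $q_R=\EE g_b$, we conclude that
\[
R\|\partial q_R\|_1\le\eta+\frac R{c\rho}\Big(4\sqrt{2\eps}+\frac{4\rho_0}R\Big)+\frac\rho R\le7\eta.
\]
The norm $\|\partial q_R\|_1$ is nonincreasing in $R$, so $\EE|S_{R'}|\le7\beta\eta$ for $R\le R'\le\beta R$. Since $\EE S_{R'}^4\le3$, H\"older's inequality gives $F(R')\le3^{1/3}(7\beta\eta)^{2/3}$, which is at most $\tau$ if $\eta$ is small. The function $F$ does not depend on $n$, and neither does our bound on the number of exceptional $t$. Letting $n\to\infty$ completes Step 2.

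\medskip
\emph{Step 3: The small values of $F$.} Let $k\ge2$ be an integer and $\tau:=k^{-1/2}$. Let $A_1,\dots,A_k$ be independent copies of $A$, and put
\[
F_k(\rho):=\EE\big(\EE[G\mid(A_i+\rho Gv)_{i\le k}]^2\big).
\]
By de Bruijn's identity again,
\begin{equation}\label{eq:copies}
\int_0^\infty F_k(\rho)\frac{d\rho}\rho=\lim_{\rho\to\infty}I\big(G;(A_i+\rho Gv)_{i\le k}\big)\le r\ell(\log k+C_\kappa).
\end{equation}
For the inequality, round each of the $r\ell$ coordinates of $\rho Gv$, modulo $1$, to a multiple of $1/k$. The rounded vector has entropy at most $r\ell\log k$. Given this vector, \eqref{eq:noise} bounds the remaining information by $C_\kappa kr\ell/k^2$.

Suppose $0<F:=F(\rho)\le\tau$. Let $G_i:=\sqrt\tau\,G+\sqrt{1-\tau}\,G_i'$, where the $G_i'$ are independent standard normal variables. Put $S_i:=\EE[G_i\mid A_i+\rho G_iv]$ and $\Sigma:=\sum_iS_i$. Then $\EE S_i^2=\EE S_iG_i=F$, and so $\EE\Sigma G=k\sqrt\tau F$. The coefficients $c_j$ of $\EE[S_i\mid G_i]$ in the orthonormal Hermite basis satisfy $c_0=0$, $c_1=F$ and $\sum c_j^2\le F$. For $i\ne i'$ the variables $G_i,G_{i'}$ have correlation $\tau$, so
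\[
\EE S_iS_{i'}=\sum_j\tau^jc_j^2\le\tau F^2+\tau^2F\le2F/k.
\]
Thus $\EE\Sigma^2\le3kF$. Now $\Sigma$ is a function of $(A_i+\sqrt\tau\rho Gv)_{i\le k}$ and of the independent variables $G_i'$. By the Cauchy--Schwarz inequality,
\[
F_k(\sqrt\tau\rho)\ge\frac{(\EE\Sigma G)^2}{\EE\Sigma^2}\ge\frac{F(\rho)}{3\tau}.
\]
By \eqref{eq:copies}, the set $\{F\le\tau\}$ therefore contributes at most $3k^{-1/2}r\ell(\log k+C_\kappa)$ to \eqref{eq:Bruijn}. Its complement contributes $o(\ell)$ by Step 2. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:pressure}(i)}\label{sec:max}

Write $Z_n^*:=\max_\theta Z_n(\theta)$. The function $w+\eps$ is a positive mixture of translates of $w$, of total mass $1+\eps/\int w$. So replacing $w$ by a function between $w$ and $w+\eps$ multiplies $Z_n^*$ and $\max\bar Z_n$ by at most $(1+\eps/\int w)^n$. We may therefore assume that $w=e^\psi$ with $\psi$ smooth.

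Let $\mathcal P_j$ be the partition of $[0,1)$ into dyadic intervals whose common length lies in $(\beta^{-j}/2,\beta^{-j}]$. Splitting the integral over $\mathcal P_n$ and using \eqref{eq:BD} gives $Z^*_{n+\ell}\le CZ_n^*Z_\ell^*$. Hence $P^*:=\lim n^{-1}\log Z_n^*$ exists. Averaging $Z_n(\theta+xv)$ over $x\in\RR$ shows that $P^*\ge\log\Lambda(w)$. Taking every $\theta_k$ at a maximum of $\psi$ shows that $P^*\ge P_0:=\max\psi-\log\beta$. We assume $P^*>P_0$, and prove that $P^*\le\log\Lambda(w)$.

Let $\theta=\theta^{(n)}$ maximize $Z_n$, and let $X_n$ have density $e^{S_n\psi(\theta+xv)}/Z_n^*$. Let $Q_{n,j}$ be the cell of $\mathcal P_j$ containing $X_n$. Fix $\ell$. For a probability measure $\pi$ on a cell $Q\in\mathcal P_j$ with left endpoint $x_Q$, put
\[
\mathcal F_j(\pi):=H(\pi,\mathcal P_{j+\ell})+\int S_\ell\psi(\sigma^j(\theta+xv))\,d\pi(x)-\ell\log\beta.
\]
Jensen's inequality and \eqref{eq:BD} give
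\begin{equation}\label{eq:local}
\mathcal F_j(\pi)\le\log Z_\ell(\sigma^j(\theta+x_Qv))+C\le\ell(P^*+\eps_\ell),
\end{equation}
where $0\le\eps_\ell\to0$ and $C$ does not depend on $\ell$. Let $\pi_j$ be the conditional law of $X_n$ given $Q_{n,j}$. By \eqref{eq:BD}, $H(Q_{n,n})+\EE S_n\psi(\theta+X_nv)-n\log\beta=\log Z_n^*+O(1)$. The entropies telescope, so
\begin{equation}\label{eq:average}
\lim_{n\to\infty}\frac1n\sum_{j<n}\EE\mathcal F_j(\pi_j)=\ell P^*.
\end{equation}

Let $s_j$ be the largest mass that $\pi_j$ gives to a cell of $\mathcal P_{j+\ell}$. Split $\pi_j$ into its parts on and off that cell, and apply \eqref{eq:local} to the second part. This gives
\[
\mathcal F_j(\pi_j)\le\log2+s_j\ell P_0+(1-s_j)\ell(P^*+\eps_\ell).
\]
Comparing with \eqref{eq:average},
\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\EE s_j\le\frac{\eps_\ell+\ell^{-1}\log2}{P^*-P_0}.
\]
An interval of length $\beta^{-j-\ell}/2$ meets at most two cells of $\mathcal P_{j+\ell}$, so \eqref{eq:diffuse} holds. Let $Y$ be a corresponding diffuse limit.

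Put $\tilde Z_\ell(y):=\frac12\int_\RR e^{S_\ell\psi(y+uv)-|u|}\,du$. Then $\tilde Z_\ell(y+uv)\ge e^{-|u|}\tilde Z_\ell(y)$ and $Z_\ell\le2e\tilde Z_\ell$. By \eqref{eq:local} and \eqref{eq:average}, $\EE\log\tilde Z_\ell(Y)\ge\ell P^*-C$. Hence, for any kernel,
\[
\int p_\ell\log\tilde Z_\ell\ge\ell\big(P^*-\Lip(\psi)\,\EE|\zeta_0|\big)-C.
\]
On the other hand, $\bar p_\ell$ is $\mathbb X_\ell$-invariant, so $\int\bar p_\ell\tilde Z_\ell=\int\bar p_\ell e^{S_\ell\psi}\le\max\bar Z_\ell$. By \eqref{eq:DV} and Proposition \ref{prop:main},
\[
\int p_\ell\log\tilde Z_\ell\le\log\max\bar Z_\ell+o(\ell).
\]
Divide by $\ell$, let $\ell\to\infty$, and then let $\EE|\zeta_0|\to0$. \qed

\section{Proof of Theorem \ref{thm:pressure}(ii)}\label{sec:min}

Assume \eqref{T}, and let $w=|M|^p$. We shall construct a Cantor measure on which the product is large.

Let $L$ be an integer with $b:=\beta^L\ge6$. An \emph{$L$-measure} is a probability measure $\nu$ built as follows. The interval $[0,1]$ is generation $0$. Each interval of generation $i$ contains finitely many disjoint closed intervals of length $b^{-i-1}$, which belong to generation $i+1$. Its mass is divided among them, and none receives more than half. Let $H_n(\nu)$ be the entropy of the masses in generation $n$. Let $\nu_n$ be obtained by spreading each of these masses uniformly over its interval.

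\begin{proposition}\label{prop:Cantor}
For each $\delta>0$ there are $L$ and $C$ such that, for every $\theta\in\Omega$, some $L$-measure $\nu$ satisfies
\[
H_n(\nu)+\int S_{nL}\log w(\theta+xv)\,d\nu'(x)\ge nL(P_*-\delta)-C
\]
for all $n$, both with $\nu'=\nu$ and with $\nu'=\nu_n$.
\end{proposition}

The proof needs three lemmas. Observe first that, given an interval of generation $i$,
\begin{equation}\label{eq:Frostman}
\text{any interval of length $b^{-i-j}$ has conditional mass at most $2^{1-j}$.}
\end{equation}
This holds for $\nu$, and for $\nu_n$ when $i\le n$. In particular, any sequence of $L$-measures satisfies \eqref{eq:diffuse}, with $Q_{n,j}$ the interval of generation $\lceil j/L\rceil$.

\begin{lemma}\label{lem:zeros}
Given $L$, there are $\gamma>0$ and $C$ such that $\int|M(y+xv_k)|^{-\gamma}d\nu'(x)\le C$ for every $y\in\TT^r$, every $L$-measure $\nu$, all $0\le k\le nL$ and $\nu'\in\{\nu,\nu_n\}$. Also, if $g\not\equiv0$ is entire, then $\int|g|^{-\gamma}d\nu<\infty$ for small $\gamma>0$.
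\end{lemma}

\begin{proof}
Condition on generation $\lceil k/L\rceil$ and rescale to $[0,1]$. The function becomes $u\mapsto M(y'+u\rho\omega)$ with $y'\in\TT^r$ and $\rho\in[1/b,1]$. These functions form a compact family of entire functions, and none vanishes identically because the $d_j$ are distinct. Hence each has at most $D_0$ zeros $z_i$ in $|z|\le2$, and has modulus at least $c\prod|u-z_i|$ on $[0,1]$, with $D_0$ and $c>0$ uniform. So for small $\eps$, the set where the modulus is below $\eps$ is covered by $D_0$ intervals of length $C\eps^{1/D_0}$. Now apply \eqref{eq:Frostman}. The same argument applies to $g$.
\end{proof}

Let $\EE_\theta$ denote integration with respect to Haar measure on $\Omega$, and write $Z_n^\psi$ for $Z_n$ with weight $e^\psi$.

\begin{lemma}\label{lem:random}
If $\psi$ is smooth and $g$ is a continuous density with $D(g)<\log\beta$, then $\limsup_nn^{-1}\EE_\theta\log Z_n^\psi\ge\int g\psi-D(g)$.
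\end{lemma}

\begin{proof}
Take $\delta>0$ with $D(g)+\delta<\log\beta$, and put $a:=\int g\psi-\delta$. For large $\ell$, the set where $S_\ell\psi\ge\ell a$ and $S_\ell\log g\le\ell(D(g)+\delta/2)$ has probability at least $1/2$ under $g^{\otimes\ell}$. So it has Haar measure at least $e^{-\ell(D(g)+\delta)}$. Fix such an $\ell$, and put $w':=\exp\min\{S_\ell\psi,\ell a\}$ on $(\TT^r)^\ell$. Then
\[
\int w'\ge e^{\ell(a-D(g)-\delta)}\ge\beta^{-\ell}\max w'.
\]
Let $Z'_n$ be the integrals formed with $w'$, the base $\beta^\ell$ and the vector $v_{[0,\ell)}$. These data satisfy \eqref{T}, so Theorem \ref{thm:pressure}(i) gives $\max Z'_n\le e^{o(n)}(\int w')^n$. As $\EE_\theta Z'_n=(\int w')^n$, we have $Z_n'\ge\frac12(\int w')^n$ with probability at least $e^{-o(n)}$. Since $Z^\psi_{n\ell}\ge Z_n'$, McDiarmid's inequality for $\log Z^\psi_{n\ell}$ forces $\EE_\theta\log Z^\psi_{n\ell}\ge n\log\int w'-o(n)$. Let $\delta\downarrow0$.
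\end{proof}

For fixed $L$ and smooth $\psi$, define
\[
V_n(\theta)=V_n^\psi(\theta):=\sup_\nu\Big\{H_n(\nu)+\int S_{nL}\psi(\theta+xv)\,d\nu(x)\Big\},
\]
the supremum being over all $L$-measures. We call the quantity in braces the \emph{gain} of the first $n$ generations. The function $V_n$ depends only on $\theta_{[0,nL)}$, and is $\Lip(\psi)$-Lipschitz in each coordinate. The next lemma says that no phases are worse than random ones.

\begin{lemma}\label{lem:game}
The limit $\underline V:=\lim_nn^{-1}\min V_n$ exists, and $\underline V\ge\liminf_nn^{-1}\EE_\theta V_n$.
\end{lemma}

\begin{proof}
The \emph{state} of an interval of generation $i$ with left endpoint $x$ is $\theta':=\sigma^{iL}(\theta+xv)$. A \emph{move of length $\ell$} builds the next $\ell$ generations inside this interval by copying a measure that attains $V_\ell(\theta')$ to within $1$. By \eqref{eq:BD}, these generations gain at least $V_\ell(\theta')-C_1$, however the construction is continued. Here $C_1$ does not depend on $\ell$. It follows that $\min V_n-C_1$ is superadditive, so $\underline V$ exists.

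Suppose that $\liminf n^{-1}\EE_\theta V_n=\underline V+10\eps$ with $\eps>0$. Fix $K$ with $\min V_K-C_1\ge(\underline V-\eps)K$. Call a state \emph{$\ell$-rich} if $V_\ell-C_1\ge(\underline V+4\eps)\ell$ there. Given $n$, start from a point $\theta$ that minimizes $V_n$, and build an $L$-measure by the following rule. If the current state is $\ell$-rich for some $1\le\ell\le\sqrt n$, make a move of that length. Otherwise make an \emph{ordinary} move, of length $K$. If the expected proportion of the first $n$ generations spent in rich moves is $\pi_n$, then
\[
\underline Vn+o(n)=V_n(\theta)\ge(\underline V-\eps+5\eps\pi_n)n-O(\sqrt n).
\]
So $\pi_n\le1/5+o(1)$. Let $X$ be distributed according to this measure, and let $J$ be uniform on $\{0,\dots,nL-1\}$. For large $n$, with probability at least $1/(2KL)$ we have $J=iL$ and an ordinary move starts at the interval of generation $i$ containing $X$.

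Fix a large $\ell$, and let $n\ge(\ell+1)^2$. On the above event the state $\theta'$ is not $(\ell+1)$-rich. Consider the points $u\in[0,1-1/b]$ with
\[
V_\ell(\sigma^L(\theta'+uv))>(\underline V+5\eps)\ell.
\]
Any two of them are within $1/b$ of each other. Otherwise they could serve as left endpoints of the first generation, giving $V_{\ell+1}(\theta')\ge(\underline V+5\eps)\ell-L\|\psi\|_\infty$ and making $\theta'$ rich. So the displayed inequality fails for at least half of all $u\in[0,1]$.

Now $\sigma^J(\theta+Xv)=\theta'+u_0v$ with $u_0\in[0,1]$, and the conditional density of $u_0+G$ exceeds $1/5$ on $[0,1]$. Choose a kernel with $L\Lip(\psi)\,\EE|\zeta_0|\le\eps/2$. With probability at least $1/2$, adding $\zeta$ then changes $V_\ell\circ\sigma^L$ by at most $\eps\ell$. Consequently $\sigma^J(\theta+Xv)+\zeta+Gv$ lies in the closed set
\[
E_\ell:=\{y:V_\ell(\sigma^Ly)\le(\underline V+6\eps)\ell\}
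\]
with probability at least $1/(40KL)$. Letting $n\to\infty$, we obtain a diffuse limit for which $p_{(\ell+1)L}$ gives $E_\ell$ at least this mass, for every large $\ell$. By McDiarmid's inequality, $E_\ell$ has Haar measure at most $e^{-c\ell}$ for some $c>0$. Then \eqref{eq:DV}, with $g=c\ell\,1_{E_\ell}$, gives
\[
D(p_{(\ell+1)L}\|1)\ge\frac{c\ell}{40KL}-\log2.
\]
Since $\bar p_{(\ell+1)L}=1$ under \eqref{T}, this contradicts Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Cantor}]
Take $g$ from Lemma \ref{lem:dual}. Since $M$ is a nonzero trigonometric polynomial, $\log w$ is integrable. Choose a kernel $\kappa$ such that the smooth function $\psi_0:=\kappa*\log w$ satisfies $\int g\psi_0\ge\int g\log w-\delta$.

For any $L$, consider the following rule. Cut the current interval into $\lfloor b/3\rfloor$ equal pieces. Give them masses proportional to their contributions to $Z_L^{\psi_0}(\theta')$, where $\theta'$ is the state. Then split each mass equally between two fixed disjoint subintervals of the required length in the interior of the piece. By \eqref{eq:BD}, this generation gains at least $\log(bZ_L^{\psi_0}(\theta'))-C$, where $C$ does not depend on $L$. The choices leading to generation $i$ involve only $\theta_{[0,iL)}$. So for Haar distributed $\theta$, the block $\theta'_{[0,L)}$ is Haar distributed in every generation. By Lemma \ref{lem:random}, we can therefore fix $L$ such that
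\[
\EE_\theta V_n^{\psi_0}\ge n\big(L\log\beta+\EE_\theta\log Z_L^{\psi_0}-C\big)\ge nL(P_*-3\delta)\qquad\text{for all }n.
\]

Next let $\psi:=\frac p2\log(|M|^2+\eta)$. Assuming as we may that $\gamma\le2$ in Lemma \ref{lem:zeros}, we have $0\le\psi-\log w\le C\eta^{\gamma/2}|M|^{-\gamma}$. So we can fix $\eta>0$ such that
\begin{equation}\label{eq:regularize}
\int(\psi-\log w)(y+xv_k)\,d\nu'(x)\le\delta
\end{equation}
for all $y,k,\nu'$ as in that lemma. Since $\kappa*\psi\ge\psi_0$, we have $\EE V_n^\psi(\theta+\zeta)\ge V_n^{\psi_0}(\theta)$ for each $\theta$. Integrating over $\theta$ gives $\EE_\theta V_n^\psi\ge nL(P_*-3\delta)$.

By Lemma \ref{lem:game} there is $K$ with $\min V_K^\psi-C_1\ge KL(P_*-4\delta)$. Starting from any $\theta$, make moves of length $K$ forever. The resulting $\nu$ gains at least $nL(P_*-4\delta)-C$ in $n$ generations. By \eqref{eq:BD}, this remains true if we integrate against $\nu_n$. Now \eqref{eq:regularize} gives the proposition with $5\delta$ in place of $\delta$.
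\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pressure}(ii)]
Jensen's inequality with respect to $\nu_n$ and Proposition \ref{prop:Cantor} give $\log(\beta^{nL}Z_{nL}(\theta))\ge nL(P_*-\delta)-C$ for every $\theta$. Since $Z_{k+1}\le(\max w)Z_k$, the lower bound follows for all indices.

For the upper bound, let $w_1\ge w$ be smooth and positive, and let $0<t\le1$. By \eqref{eq:BD},
\[
(\beta^nZ_n(\theta))^t\le C\sum_{Q\in\mathcal P_n}\prod_{0\le k<n}w_1^t(\theta_k+x_Qv_k).
\]
The right side has mean at most $C(\beta\int w_1^t)^n$. Take $n$th roots and let $w_1\to w$.
\end{proof}

\section{Proofs of Theorems \ref{thm:Sobolev} and \ref{thm:L2}}\label{sec:proofs}

By \eqref{eq:product}, $\hat\mu(\beta^nx)=\hat\mu(x)\prod_{0\le k<n}M(xv_k)$. Hence, with $w=|M|^p$,
\begin{equation}\label{eq:Lp}
\int_{|\xi|\le\beta^n}|\hat\mu(\xi)|^p\,d\xi\le C\beta^nZ_n^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Sobolev}(i)]
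Without exact overlaps, the $N^n$ frequencies of $x\mapsto\prod_{k<n}M(\theta_k+xv_k)$ are distinct. By Parseval's identity, $\Lambda(|M|^2)=\sum|a_j|^2$. So for $p=2$, Theorem \ref{thm:pressure}(i) bounds \eqref{eq:Lp} by $\max\{\Gamma(2),\Gamma(\infty)\}^{2n}e^{o(n)}$. Thus $\mu\in H^{s-1}$ whenever $s<1-\log_\beta\max\{\Gamma(2),\Gamma(\infty)\}$.
\end{proof}

To localize the opposite bound we need one more consequence of Proposition \ref{prop:main}.

\begin{lemma}\label{lem:ac}
Assume \eqref{T}, and let $Y$ be a diffuse limit. For each $T\ge1$, the conditional law of $Y_{[-T,0)}$ given $(Y_k)_{k<-T}$ is almost surely absolutely continuous.
\end{lemma}

\begin{proof}
Revealing $\lfloor\beta^\ell G\rfloor$ and using \eqref{eq:noise}, we get $I(G;(Y+\zeta+Gv)_{[0,\ell)})\le\ell\log\beta+O(1)$. Since $h(p_\ell)=o(\ell)$, the entropy rate of $Y+\zeta$ is at least $-\log\beta$. By subadditivity, $h((Y+\zeta)_{[0,\ell)})\ge-\ell\log\beta$ for all $\ell$. Relative entropy is lower semicontinuous, so letting $\kappa$ tend to a point mass gives the same bound for $Y$. By stationarity, $h(Y_{[-T,0)}\mid Y_{[-n,-T)})\ge-T\log\beta$ for all $n>T$. Now let $n\to\infty$. We find that the law of $(Y_k)_{k<0}$ has relative entropy at most $T\log\beta$ with respect to the product of the law of $(Y_k)_{k<-T}$ and Haar measure.
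\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sobolev}(ii) and (iii)]
Since $I$ meets $\KK$, there are a word $\mathbf i=i_1\dots i_T$ and a compact interval $I'\subset I$ that contains $\sum_{k\le n}d_{j_k}\beta^{-k}$ for every word $j_1\dots j_n$ extending $\mathbf i$. Choose $\chi\in C_c^\infty(I)$ equal to $1$ on $I'$, with $|\hat\chi(u)|\le Ce^{-\sqrt{|u|}}$; a Gevrey cutoff of order less than $2$ will do.

Fix $\delta>0$. Apply Proposition \ref{prop:Cantor} with $w=|M|^2$ and $\theta=v$, and let $X$ have law $\nu$. Put $\xi_j:=\beta^j(1+X)$. Along a subsequence, $Y^{(n)}=\xi_{J_n}v$ converges to a diffuse limit $Y$. Almost surely $\widehat{\chi\mu}(\xi_j)=\hat\mu(\xi_j)\cR(\xi_jv)$, where
\[
\cR(y):=\int_\RR\hat\chi(-u)\prod_{k=1}^\infty\frac{M(y_{-k}+uv_{-k})}{M(y_{-k})}\,du.
\]
We claim that, along this subsequence,
\begin{equation}\label{eq:ratio}
\lim_{c\downarrow0}\limsup_{n\to\infty}\PP(|\cR(Y^{(n)})|\le c)=0.
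\end{equation}

By Lemma \ref{lem:zeros} and $m(0)=1$, there is $\gamma>0$ such that $\EE|M((1+X)v_k)|^{-\gamma}$ is bounded over $k\in\ZZ$. Hence the closed set
\[
\Omega_A:=\{y:|M(y_{-k})|\ge(Ak)^{-2/\gamma}\text{ for all }k\ge1\}
\]
has probability at least $1-CA^{-2}$ under each $Y^{(n)}$, and so under $Y$. On $\Omega_A$, the $k$th factor in the product differs from $1$ by at most $C\min\{1,|u|\beta^{-k}\}(Ak)^{2/\gamma}$. So every subproduct is bounded by $\exp(C_A\log^2(2+|u|))$, and $\cR$ is continuous on $\Omega_A$ by dominated convergence. To prove \eqref{eq:ratio}, it therefore suffices to show that $\cR(Y)\ne0$ almost surely.

Expanding the first $T$ factors, we get
\[
\cR(y)\prod_{k=1}^TM(y_{-k})=\sum_{\mathbf j=j_1\dots j_T}c_{\mathbf j}\prod_{k=1}^Ta_{j_k}e^{-2\pi i\mathbf n_{j_k}\cdot y_{-k}},
\]
where the $c_{\mathbf j}$ depend only on $(y_k)_{k<-T}$. If the infinite product is truncated, then $c_{\mathbf i}$ becomes the integral of $\chi$ against a complex measure of total mass $1$ supported in $I'$. By dominated convergence, $c_{\mathbf i}=1$. Different words give different characters, so the right side is a nonzero trigonometric polynomial in $y_{[-T,0)}$. Its zero set has measure zero, and Lemma \ref{lem:ac} proves \eqref{eq:ratio}.

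Let $Q_n$ be the interval of generation $n$ containing $X$, and put
\[
\Xi_n:=\log\big(|\hat\mu(\xi_{nL})|^2/\nu(Q_n)\big).
\]
Proposition \ref{prop:Cantor} and Lemma \ref{lem:zeros} give $\EE\Xi_n\ge nL(P_*-\delta)-C$. There are at most $b^n$ intervals in generation $n$, so $\EE e^{\Xi_n}\le e^{C_2n}$, and hence $\EE(\Xi_n-C_2n)^+\le1$. These two bounds yield $\eta>0$ such that $\PP(\Xi_n\ge nL(P_*-2\delta))\ge2\eta$ for all large $n$. The multiples of $L$ have positive density, so by \eqref{eq:ratio} there is $c>0$ with $\PP(|\cR(\xi_{nL}v)|\le c)\le\eta$ for infinitely many $n$. For these $n$,
\begin{equation}\label{eq:energy}
\sum_Q\max_{x\in Q}|\widehat{\chi\mu}(b^n(1+x))|^2\ge\EE\big[e^{\Xi_n}|\cR(\xi_{nL}v)|^2\big]\ge\eta c^2e^{nL(P_*-2\delta)},
\end{equation}
the sum being over the intervals of generation $n$.

Let $s<s_f(I)$. Then $\chi\mu$ and $t\chi(t)\mu$ belong to $H^{s-1}$. The sets $b^n(1+Q)$ are disjoint unit intervals in $[b^n,2b^n]$, and on a unit interval $\max|g|^2\le2\int(|g|^2+|g'|^2)$. So the left side of \eqref{eq:energy} is $O(\beta^{2nL(1-s)})$. Letting $\delta\downarrow0$, we obtain $2(1-s)\log\beta\ge P_*=2\log\min_{0<q\le2}\Gamma(q)$. This proves (ii).

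For $q\le2$ we have $\Gamma(2)^2\le\Gamma(q)^q\Gamma(\infty)^{2-q}$. Thus $\Gamma(\infty)\le\Gamma(2)$ implies $\Gamma(q)\ge\Gamma(2)$, and (iii) follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
As $f$ is continuous, Theorem \ref{thm:Sobolev}(ii) gives $\bar s\ge0$. Fix $\alpha>\bar s$ and an integer $k>\alpha$. Let $K_A$ be the set of $t\in\KK$ such that the $k$th differences satisfy $|\Delta_u^kf(x)|\le Au^\alpha$ whenever $x<t<x+ku$. The sets $K_1,K_2,\dots$ are closed, and they cover $\{t\in\KK:\alpha_f(t)>\alpha\}$.

Suppose $K_A\supset\KK\cap I\ne\emptyset$ for an open interval $I$. Since $f$ is constant on each gap of $\KK$, the bound then holds whenever $[x,x+ku]\subset I$. This gives $s_f(I)\ge\alpha$, contrary to Theorem \ref{thm:Sobolev}(ii). So each $K_A$ is nowhere dense in $\KK$. Let $\alpha\downarrow\bar s$ along a sequence.
\end{proof}

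\begin{proof}[Proof of Theorem \ref{thm:L2}]
We use the theorem of Erd\H os and Kahane (see \cite[Section 6]{PSS} and \cite[Section 2]{Shm0}). It states that for $\beta$ outside a set of Hausdorff dimension zero there is $\delta>0$ such that, for all large $n$ and all $x\in[1,\beta]$, at least $\delta n$ of the numbers $x,\beta x,\dots,\beta^{n-1}x$ are at distance at least $\delta$ from $\ZZ$. Let $E$ be the union of this exceptional set and the algebraic numbers. For $\beta\notin E$, our hypothesis on $m$ gives $|\hat\mu(\xi)|\le C|\xi|^{-c}$ for some $c>0$.

In case (i), choose $p<2$ with $\beta\int|M|^p<1$. By Theorem \ref{thm:pressure}(i), the integral in \eqref{eq:Lp} is at most $e^{o(n)}$. Hence the integral of $|\hat\mu|^2$ over $\beta^{n-1}\le|\xi|\le\beta^n$ is at most $\beta^{-(2-p)cn}e^{o(n)}$, which is summable. In case (ii), Theorem \ref{thm:Sobolev}(iii) gives $s_f(I)<1$.
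\end{proof}

\section{Smoothness of Bernoulli convolutions}\label{sec:measures}

Theorem \ref{thm:Sobolev}(ii) has content for positive coefficients too. Absolute continuity of $\nu_\lambda$ is now known for many explicit $\lambda$ (see \cite{Alg}), and one may ask how smooth the density can be. Put
\[
\gamma_\lambda:=\frac12\Big(\frac{\log2}{\log(1/\lambda)}-1\Big).
\]
Peres and Schlag \cite{PS} proved that for almost every $\lambda\in(1/2,0.64)$, we have $\nu_\lambda\in H^\gamma$ for all $\gamma<\gamma_\lambda$.

\begin{corollary}
Let $\lambda\in(1/2,2/e]$ be transcendental, and let $I$ be an open interval meeting the support of $\nu_\lambda$. Then $\nu_\lambda$ is not locally in $H^\gamma$ on $I$ for any $\gamma>\gamma_\lambda$. If $\nu_\lambda$ has a continuous density, then this density is nondifferentiable on a residual subset of the support. If also $\lambda<2^{-1/2}$, it is monotone on no subinterval of the support.
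\end{corollary}

\begin{proof}
Here $|M(y)|^2=\cos^2\pi y$, and $D(2\cos^2\pi y)=1-\log2\le\log\beta$. By Lemma \ref{lem:dual}, $\bar s=1-\log_\beta\Gamma(2)=1+\gamma_\lambda<2$. Theorem \ref{thm:Sobolev}(ii) gives the first statement. Corollary \ref{cor:generic} gives the second, since $\alpha_f(t)\ge2$ wherever $f'$ is differentiable. Finally, a bounded monotone function is locally in $H^\gamma$ for all $\gamma<1/2$, and $\gamma_\lambda<1/2$ when $\lambda<2^{-1/2}$.
\end{proof}

\begin{remark}
For $\lambda=2^{-1/2}$ there are no exact overlaps, yet the density is continuous and piecewise linear. So in Theorem \ref{thm:Sobolev}(ii), condition \eqref{T} cannot be weakened to the absence of exact overlaps. We do not know whether it can be so weakened when $\Gamma(\infty)<\Gamma(2)$.
\end{remark}

\end{document}
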